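\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,hyperref}

\theoremstyle{definition}
\newtheorem{para}{}[subsection]
\newtheorem{dfn}[para]{Definition}
\theoremstyle{plain}
\newtheorem{thm}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{cor}[para]{Corollary}
\newtheorem{prop}[para]{Proposition}

\newcommand{\fro}{\mathfrak o}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frH}{\mathfrak H}
\newcommand{\frP}{\mathfrak P}
\newcommand{\frS}{\mathfrak S}
\newcommand{\frU}{\mathfrak U}
\newcommand{\frX}{\mathfrak X}
\newcommand{\frY}{\mathfrak Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\sD}{\mathscr D}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sJ}{\mathscr J}
\newcommand{\sK}{\mathscr K}
\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\sV}{\mathscr V}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbD}{\mathbb D}
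\newcommand{\bbE}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\spe}{\mathrm{sp}_+}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\RG}{\mathbb R\underline{\Gamma}^\dagger}

\begin{document}

\title{Overholonomicity of equivariant arithmetic $\sD$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a smooth formal group scheme over a discrete valuation ring of mixed characteristic act on a smooth formal scheme, with finitely many geometric orbits on the special fiber. We prove that every strongly equivariant coherent $\sD^\dagger$-module is overholonomic and of finite length. We assume neither a Frobenius structure nor an equivariant filtration, and the orbits may be inseparable. Over an algebraically closed residue field, the simple objects correspond to pairs formed by an orbit and an irreducible representation of the component group of its stabilizer. We apply this to weak completions of Harish-Chandra modules.
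\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\fro$ be a complete discrete valuation ring of mixed characteristic $(0,p)$, with fraction field $K$ and perfect residue field $k$. Let $\frH$ be a smooth formal group scheme over $\fro$ which acts on a smooth formal scheme $\frX$. We write $H$ and $X$ for the special fibers, and $a,\pr:\frH\times\frX\to\frX$ for the action and the projection.

If a complex algebraic group acts on a smooth variety with finitely many orbits, then coherent equivariant $D$-modules are regular holonomic, and the simple ones are given by orbits and equivariant local systems \cite[11.6.1]{HTT}. Together with the localization theorem \cite{BB}, this classifies irreducible Harish-Chandra modules. We study the same question for Berthelot's sheaf $\sD^\dagger_\frX$ of arithmetic differential operators. The finiteness condition one wants here is Caro's overholonomicity \cite{CaSurhol}, because it is preserved by the cohomological operations.

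Two earlier results concern formal flag varieties. Huyghe and Schmidt \cite{HSint} proved overholonomicity for the localizations of simple highest weight modules, and of a Whittaker module for $\mathrm{SL}_2$. Sarrazola-Alzate \cite{SA} considered subgroups with finitely many orbits, all assumed separable. He proved that a strongly equivariant coherent module is holonomic if its equivariance is realized on filtered models of finite level. If the module has a Frobenius structure as well, he deduced overholonomicity from \cite{CaStab}. He left open whether the filtration hypothesis is automatic, and hence whether his theorems hold for all strongly equivariant modules. We show that the filtration, the Frobenius structure and the separability can all be dropped, on any $\frX$.

\medskip

{\bf Theorem 1} (cf. \ref{main}){\bf .} {\it Suppose that $H$ has finitely many geometric orbits on $X$. Let $\sM$ be a coherent $\sD^\dagger_\frX$-module with $a^*\sM\simeq\pr^*\sM$. Then $\sM$ is overholonomic and has finite length in the category of coherent $\sD^\dagger_\frX$-modules. Each composition factor is isomorphic to its pull-back by some power of Frobenius.}

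\medskip

The proof uses no equivariant filtration, but we also show in \ref{filtered} that strongly equivariant modules always have equivariant filtered models of finite level.

In \cite{SA} the simple objects are matched with those equivariant $F$-isocrystals on orbits whose intermediate extension satisfies the filtration hypothesis. We obtain an explicit list.

\medskip

{\bf Theorem 2} (cf. \ref{classification}){\bf .} {\it Suppose in addition that $k$ is algebraically closed. The simple strongly equivariant coherent $\sD^\dagger_\frX$-modules are parametrized by the pairs $(O,\rho)$, where $O=Hx$ is an orbit and $\rho$ is an isomorphism class of irreducible $K$-representations of $\pi_0(H_x)$.}

\medskip

The main difficulty lies at the boundary of an orbit. Equivariance shows that, generically on its support, $\sM$ is a \emph{convergent} isocrystal which becomes constant on a finite \'etale cover (\ref{generic}). To compare $\sM$ with an overholonomic module we need this trivialization to \emph{overconverge}. Kedlaya's full faithfulness theorem \cite{KeFF} is not available, since it fails without Frobenius structures \cite{AbFF}. We use instead an elementary fact about differential equations on a disc (\ref{disc}). The singularities of the orbit closure are handled by a finite projection to affine space, as in \cite{KeFF, KeEt}. Adjunction for this projection maps $\sM$ to an overholonomic module, with kernel of smaller support (\ref{embedding}). After doing the same for the dual, we find that a subquotient of $\sM$ is the image of a morphism between overholonomic modules. The rest of $\sM$ has smaller support and is treated by induction.

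The last section treats weak completions of Harish-Chandra modules. It includes an example with $p=2$ in which there are fewer simple objects than in characteristic zero. Twisted sheaves of differential operators are not considered in this paper.

\medskip

{\it Notation.} We fix a uniformizer $\varpi$ of $\fro$ and normalize absolute values by $|p|=p^{-1}$. As in \cite{AC}, we assume that a power of the Frobenius of $k$ lifts to an automorphism of $\fro$, and we use it to define the absolute Frobenius pull-back. Formal schemes are $\varpi$-adic, separated, quasi-compact and smooth over $\fro$. Their special fibers are denoted by the corresponding roman letters. We abbreviate $\sD^\dagger_{\frX,\Q}$ to $\sD^\dagger_\frX$, and a \emph{coherent module on $\frX$} is a coherent left $\sD^\dagger_\frX$-module. Closed subsets carry their reduced structure, and the empty set has dimension $-\infty$.

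\section{Arithmetic $\sD$-modules and group actions}

\subsection{Coherent modules}

We first state the results from the literature that we use.

\begin{para}\label{levels} {\it Models of finite level.}
Coherent modules, their morphisms, and equalities between morphisms descend to $\widehat{\sD}^{(m)}_{\frX,\Q}$ for large $m$. Every coherent $\widehat{\sD}^{(m)}_{\frX,\Q}$-module $\sM_m$ contains a \emph{lattice}, that is, a coherent $\widehat{\sD}^{(m)}_\frX$-submodule $\sM^\circ$ spanning it over $K$ \cite[3.4.5, 3.6.2]{BeI}. The characteristic variety of $\sM^\circ/\varpi\sM^\circ$ is independent of the lattice \cite[5.2]{BeIntro}.
\end{para}

\begin{para}\label{operations} {\it Inverse and direct images} \cite[3.4, 4.2, 4.3]{BeIntro}.
The functors $f^!$ are defined on Berthelot's category of quasi-coherent complexes, in which the bounded coherent complexes form a full subcategory. They are transitive and depend only on the morphism of special fibers.

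If $f$ is smooth of relative dimension $e$, then $f^*=f^![-e]$ is an exact functor between coherent modules. It is computed on any lattice by the completed inverse image, and it commutes with raising the level. In particular $\Supp f^*\sM=f^{-1}\Supp\sM$. If $F$ is an iterated relative Frobenius, then $F^!=F^*$ is an equivalence on coherent modules, given locally by the usual inverse image along a finite flat lifting \cite[4.2]{BeII}.

If $\pi$ is smooth and proper, then $\pi_+$ preserves bounded coherent complexes and is left adjoint to $\pi^!$ on them. The adjunction is compatible with restriction to open subsets of the base \cite{ViTr}, \cite[1.2]{CaLisse}.
\end{para}

\begin{para}\label{kashiwara} {\it Closed immersions and isocrystals.}
For a closed immersion $i:\frY\to\frX$, the functor $i_+$ is an equivalence onto the coherent modules supported on $Y$, with inverse $i^!$ \cite[5.3.3]{BeIntro}. Convergent isocrystals on $Y$ are the same as $\sD^\dagger_\frY$-modules which are coherent over $\cO_{\frY,\Q}$ \cite[4.1.4]{BeI}.

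For any smooth closed subvariety $Y\subset X$, the functors $i_+$ attached to local liftings glue to a fully faithful functor $\spe$ from convergent isocrystals on $Y$ to coherent modules on $\frX$. It commutes with smooth pull-back, Frobenius pull-back and duality \cite{CaLisse}. The coherent submodules of $\spe\sV$ correspond to the subisocrystals of $\sV$. Hence, if $Y$ has pure dimension $d$, no nonzero local section of $\spe\sV$ has support of dimension less than $d$.

For closed $Z\subset X$ there is a functor $\RG_Z$ with a natural map to the identity. This map is an isomorphism on coherent modules supported on $Z$, and $\RG_Y=i_+i^!$ for $i$ as above \cite[2.2.9, 3.1.12]{CaSurcoh}.
\end{para}

\begin{para}\label{divisors} {\it Overconvergent singularities.}
For a divisor $T\subset X$, the sheaf of rings $\sD^\dagger_\frX({}^\dagger T)$ is coherent, and it is flat over $\sD^\dagger_\frX$. Extension of scalars is denoted by $\sM\mapsto\sM({}^\dagger T)$ and commutes with smooth pull-back. Let $\sN$ be a coherent $\sD^\dagger_\frX({}^\dagger T)$-module.

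(a) If $\sN$ vanishes outside $T$, then $\sN=0$ \cite[4.3.12]{BeI}. Consequently no coherent $\sD^\dagger_\frX({}^\dagger T)$-module has a nonzero local section supported on $T$.

(b) If $\sN$ is coherent over $\cO_{\frX,\Q}$ outside $T$, then it is an isocrystal on $X\setminus T$ overconvergent along $T$. This is due to Berthelot, cf. \cite[2.2.12]{CaCourbes}.
\end{para}

\subsection{Holonomic and overholonomic modules}

\begin{para}\label{holonomic}
A coherent module is \emph{holonomic} if its dual complex $\bbD\sM$ is concentrated in degree zero. Holonomic modules are stable under extensions and coherent subquotients, and $\bbD$ is an exact, support-preserving anti-involution on them \cite{CaHol}. Duality commutes with smooth pull-back \cite[5.5]{AbPD} and with Frobenius pull-back \cite{ViDual}.
\end{para}

\begin{para}\label{overholonomic}
By \emph{overholonomic} we always mean overholonomic after any base change. We refer to \cite{CaSurhol, CaSurcohHol} and \cite[\S1]{AC} for the definition and the following properties.

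Overholonomicity is a local condition. Overholonomic modules are holonomic, and they are stable under extensions, direct summands, and kernels, cokernels and images of morphisms between them. A bounded complex is overholonomic if and only if its cohomology modules are. Such complexes are preserved by $\bbD$, $f^!$, $\RG_Z$, $({}^\dagger T)$ and proper direct images. Finally, an $F$-isocrystal on $X\setminus T$ which is overconvergent along the divisor $T$ is an overholonomic module on $\frX$ \cite[2.3]{CT}.
\end{para}

\subsection{Equivariant modules}

\begin{dfn}
A \emph{strongly equivariant module} is a coherent module $\sM$ on $\frX$ with a $\sD^\dagger_{\frH\times\frX}$-linear isomorphism $\phi:a^*\sM\to\pr^*\sM$ satisfying the cocycle condition. A coherent module $\sM$ is \emph{invariant} if there is a surjective \'etale morphism $\frH'\to\frH$ such that $a^*\sM$ and $\pr^*\sM$ become isomorphic on $\frH'\times\frX$.
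\end{dfn}

Invariance is much weaker than strong equivariance, and it is all that Theorem 1 requires. The cover $\frH'$ allows for modules which are equivariant up to a Kummer or Artin--Schreier isocrystal on $H$. The next proposition is not used later.

\begin{prop}\label{filtered}
Let $(\sM,\phi)$ be strongly equivariant. For all large $m$ it has a model $(\sM_m,\phi_m)$ of level $m$ with a lattice $\Lambda$ such that $\phi_m(a^*\Lambda)=\pr^*\Lambda$. Moreover, $\Lambda/\varpi\Lambda$ has a good filtration by $H$-equivariant coherent $\cO_X$-submodules, each of which is stable under the fundamental vector fields.
\end{prop}

\begin{proof}
By \ref{levels}, the pair and its cocycle condition descend to level $m$. We identify $a^*\sM_m$ with $\pr^*\sM_m$. Choose a lattice $\sM^\circ$ and $c\ge0$ with
$$\varpi^c\pr^*\sM^\circ\subset a^*\sM^\circ\subset\varpi^{-c}\pr^*\sM^\circ .$$
Let $\Lambda$ be the sheaf of sections $s$ of $\sM_m$ with $\pr^*s\in a^*\sM^\circ$. Then $\Lambda/\varpi^c\sM^\circ$ is the kernel of
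$$\varpi^{-c}\sM^\circ/\varpi^c\sM^\circ\longrightarrow\pr_*\big(\varpi^{-c}\pr^*\sM^\circ/a^*\sM^\circ\big).$$
This is a $\sD^{(m)}$-linear map of quasi-coherent sheaves, so $\Lambda$ is a lattice.

Let $f$ be $a$ or $\pr$. By flat base change, a section of $f^*\sM_m$ lies in $f^*\Lambda$ exactly when its pull-back to $\frH\times\frH\times\frX$ lies in the inverse image of $\sM^\circ$ under $(h',h,x)\mapsto h'f(h,x)$. The substitution $h'\mapsto h'h$ and the cocycle condition identify the two resulting conditions. Hence $a^*\Lambda=\pr^*\Lambda$.

The equivariant quasi-coherent sheaf $\Lambda/\varpi\Lambda$ is the union of its equivariant coherent subsheaves \cite[15.4]{LMB}. Choose one, $\sF_0$, which generates it over $\sD^{(m)}_X$, and let $\sF_j$ be its image under the operators of order at most $j$. Both $a^*\sF_j$ and $\pr^*\sF_j$ are obtained from $a^*\sF_0=\pr^*\sF_0$ by applying the operators of order at most $j$ relative to $H$, so they coincide. Thus $a^*\sF_j$ is stable under vector fields along $H$. Restricting to the unit section gives the last assertion.
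\end{proof}

\section{Isotrivial isocrystals}

\subsection{The generic structure of an invariant module}

\begin{para}\label{isotrivial}
A convergent isocrystal on a smooth variety $Y$ is \emph{isotrivial} if it becomes constant on a finite \'etale cover. This property is stable under duals, tensor products, pull-backs and finite \'etale direct images.

Let $\nu:Y_1\to Y$ be a connected Galois cover with group $\Gamma$, and let $K_1$ be the field of horizontal sections of the constant isocrystal $\cO$ on $Y_1$. By Galois descent, the isocrystals trivialized by $\nu$ are equivalent to the finite-dimensional $K_1$-semilinear representations of $\Gamma$. Subisocrystals of constant isocrystals are constant, so isotrivial isocrystals are semisimple. The trace shows that an isocrystal of rank $n$ trivialized by $\nu$ is a direct summand of $(\nu_*\cO)^n$.

If $k$ is algebraically closed, then $K_1=K$. In that case isotrivial isocrystals are equivalent to \'etale local systems of $K$-vector spaces with finite monodromy, compatibly with pull-back.
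\end{para}

\begin{dfn}
A coherent module $\sM$ is \emph{of type $d$} if, outside a closed subset of dimension less than $d$, it has the form $\spe\sV$. Here $\sV$ is an isotrivial isocrystal on a smooth, possibly empty, subvariety of pure dimension $d$.
\end{dfn}

\begin{prop}\label{generic}
Suppose that $H$ has finitely many geometric orbits on $X$. Then every invariant module $\sM$ with $\dim\Supp\sM\le d$ is of type $d$.
\end{prop}

\begin{proof}
The support $Z$ of $\sM$ satisfies $a^{-1}Z=\pr^{-1}Z$, so it is $H$-stable. Let $Y\subset Z$ be a smooth connected affine open neighborhood of the generic point of a component of dimension $d$. After shrinking it, we may lift it to an immersion $i:\frY\to\frX$. Near $Y$ we have $\sM=i_+\sN$, where $\sN=i^!\sM$ is coherent. We must show that $\sN$ is an isotrivial isocrystal on a dense open subset of $Y$.

{\it Step 1: removing inseparability.} Let $W\subset H'\times Y$ be the open subset which $a$ maps to $Y$. As there are finitely many orbits, one of them contains a nonempty open subset of $Y_{\bar k}$. The image of $(a,\pr):W\to Y\times Y$ therefore contains a generic point $\xi$ of $Y\times Y$. Choose a closed point of the fiber over $\xi$. Its residue field $L$ is finite over $k(\xi)$, so $L\cdot k(\xi)^{1/p^s}$ is separable over $k(\xi)^{1/p^s}$ for large $s$.

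Let $F:Y'\to Y$ be the $s$-fold relative Frobenius with target $Y$. Spreading out, we obtain a nonempty smooth affine variety $V$, a morphism $w:V\to W$ and an \emph{\'etale} morphism $(e_1,e_2):V\to Y'\times Y'$ such that
$$a\circ w=F\circ e_1,\qquad \pr\circ w=F\circ e_2 .$$
Choose formal liftings, and put $\sN'=F^*\sN$. Applying $w^!$ to the isomorphism $a^*\sM\simeq\pr^*\sM$ and using transitivity, we get an isomorphism of coherent modules
$$e_1^*\sN'\simeq e_2^*\sN' .$$

{\it Step 2: coherence over $\cO$.} Let $\sN'_m$ be the models of $\sN'$ obtained from a fixed one by raising the level. For all large $m$ we have $e_1^*\sN'_m\simeq e_2^*\sN'_m$. Let $\sN^\circ$ be a lattice in $\sN'_m$, and let $(x,y)$ be local coordinates on $V$ coming from the two factors.

On $e_1^*(\sN^\circ/\varpi)$ the operators $\partial_{y_j}^{\langle p^m\rangle}$ act through $\cO_V$, hence nilpotently. Their symbols therefore vanish on its characteristic variety. The same holds for the $\partial_{x_j}^{\langle p^m\rangle}$ on $e_2^*(\sN^\circ/\varpi)$. By \ref{levels} the two characteristic varieties are equal, so both lie in the zero section. Thus both reductions are coherent over $\cO_V$.

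By faithfully flat descent, $\sN^\circ/\varpi$ is $\cO$-coherent on the open set $e_1(V)\cup e_2(V)$, and so is $\sN^\circ$, by completeness. This open set does not depend on $m$. On an affine open subset of it, the maps $\sN'_m\to\sN'_{m+1}$ are maps with dense image between finite modules over an affinoid algebra. They are therefore surjective, and by noetherianity they are bijective for large $m$. Hence $\sN'$ is a convergent isocrystal on $e_1(V)\cup e_2(V)$.

{\it Step 3: isotriviality.} Let $V_y$ be the fiber of $e_2$ over a closed point $y$ of its image. Then $e_2^*\sN'$ is constant on $V_y$, and so is $e_1^*\sN'$. The map $e_1:V_y\to Y'$ is \'etale, hence finite \'etale over a dense open subset. Thus $\sN'$ is isotrivial there. Every finite \'etale cover of an open subset of $Y'$ comes from $Y$, and $F^*$ is an equivalence taking $\cO$ to $\cO$. So $\sN$ is generically an isotrivial isocrystal too.
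\end{proof}

\subsection{Overconvergence of horizontal sections}

In this subsection $\fro'$ is a complete discrete valuation ring over $\fro$ with uniformizer $\varpi$ and algebraically closed residue field, and $K'$ is its fraction field. The first lemma rests on the familiar logarithmic convexity of Gauss norms and may be known to specialists.

\begin{lemma}\label{disc}
Let $U\in\mathrm{GL}_n(\fro'\langle z\rangle)$. If $G=U'U^{-1}$ converges on a disc of radius greater than $1$, then so does $U$.
\end{lemma}

\begin{proof}
Let $G$ converge for $|z|\le e^{s_0}$, where $s_0>0$. For $0\le s\le s_0$ let $\|\cdot\|_s$ denote the Gauss norm of radius $e^s$ on matrices, and also the resulting operator norm. Put
$$\nabla P=P'+PG,\qquad D_N=\nabla^N/N!,\qquad G_N=D_N(1).$$
Then $U^{(N)}/N!=G_NU$ and $D_NP=\sum_{j\le N}\frac{P^{(N-j)}}{(N-j)!}G_j$. With $g_j(s)=\log\|G_j\|_s$ this gives
\begin{equation}\label{opnorm}
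\log\|D_N\|_s\le\max_{0\le j\le N}\big(g_j(s)-(N-j)s\big).
\end{equation}
Each $g_j$ is convex and nondecreasing, and $g_j(s_0)\le Cj$ for a constant $C$. The hypothesis on $U$ gives $g_j(0)\le0$ and $g_j(0)\to-\infty$.

Put $g(s)=\limsup_j g_j(s)/j$, and suppose that $U$ has radius of convergence exactly $1$. Its $j$-th coefficient is $G_j(0)U(0)$, so $g(s)\ge0$ for all $s$. Therefore
$$b=\inf_{0<s\le s_0}g(s)/s$$
is a nonnegative real number. Set $L=\log p+2$. Choose $s_1>0$ with $g(s_1)<(b+1/L)s_1$, and then $j_0$ such that
$$g_j(0)\le-2L,\qquad g_j(s_1)\le j(b+1/L)s_1\qquad(j\ge j_0).$$
Let $N$ be a large power of $p$, and put $s=L/N\le s_1/2$. For $j_0\le j\le N$, convexity gives
$$g_j(s)\le-L+j(b+1/L)s\le bL-L+1 .$$
For the finitely many $j<j_0$ we have $g_j(s)-(N-j)s\le-L+1$ once $N$ is large. By (\ref{opnorm}) we conclude that $\log\|D_N\|_s\le bL-L+1$.

If $j=lN+r$ with $0\le r<N$, then $D_j=\frac{r!(N!)^l}{j!}D_rD_N^l$. Since $N$ is a power of $p$, the scalar factor has absolute value $|l!|^{-1}\le p^l$. Hence
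$$g(s)\le\frac{bL-L+1+\log p}{N}=bs-\frac1N .$$
This contradicts the definition of $b$.
\end{proof}

\begin{para}\label{robba}
Let $\bbE$ be the field of series $\sum_{j\in\mathbb Z}c_jt^j$ over $K'$ with bounded coefficients and $c_j\to0$ for $j\to-\infty$. Let $\bbE^\dagger$ be the subfield of series converging on some annulus $r<|t|<1$. It is henselian for the $\varpi$-adic valuation, with completion $\bbE$. Every finite unramified extension of $\bbE$ has the form $\bbE_1=\bbE\otimes_{\bbE^\dagger}\bbE_1^\dagger$, where $(\bbE_1^\dagger,\bbE_1)$ is a pair of the same kind in a variable $u$ \cite[\S3]{Ma}. The derivation $d/dt$ extends to $(dt/du)^{-1}d/du$.
\end{para}

\begin{lemma}\label{onevariable}
Let $P$ be a finite-dimensional differential module over $\bbE^\dagger$ which has a horizontal basis over a finite unramified extension of $\bbE$. Then every horizontal element of $P\otimes_{\bbE^\dagger}\bbE$ lies in $P$.
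\end{lemma}

\begin{proof}
In the notation of \ref{robba} we have $\bbE\cap\bbE_1^\dagger=\bbE^\dagger$. So we may assume that there is a horizontal basis over $\bbE$, and it suffices to show that it lies in $P$. As $\bbE^\dagger$ is dense in $\bbE$, we can choose a basis of $P$ in which the horizontal basis is given by the columns of a matrix $U\equiv1\bmod\varpi$. The matrix $G=U'U^{-1}$ has entries in $\bbE^\dagger$.

Put $z=t^{-1}$. The valuation ring of $\bbE$ is $\fro'[[t]]\oplus z\fro'\langle z\rangle$. Successive approximation modulo powers of $\varpi$ gives the usual factorization
$$U=U_+U_-,\qquad U_+\in\mathrm{GL}_n(\fro'[[t]]),\quad U_-\in\mathrm{GL}_n(\fro'\langle z\rangle).$$
The matrices $U_+$ and $U_-'U_-^{-1}=U_+^{-1}(GU_+-U_+')$ have entries in $\bbE^\dagger$. Thus the power series $(dU_-/dz)U_-^{-1}$ in $z$ converges on a disc of radius greater than $1$. By \ref{disc}, the entries of $U_-$ lie in $\bbE^\dagger$, and so do those of $U$.
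\end{proof}

We pass to several variables by the method of \cite{KeFF}. Let $d\ge1$, let $\frS=\widehat{\bbA}^d_\fro$ have coordinates $t,x_2,\dots,x_d$, and put $T=\{t=0\}\subset S$ and $S^\circ=S\setminus T$.

\begin{prop}\label{overconvergence}
Let $\sE$ and $\sE'$ be isocrystals on $S^\circ$, overconvergent along $T$, whose underlying convergent isocrystals $\widehat\sE$ and $\widehat\sE'$ are isotrivial.

(i) Every morphism $\widehat\sE\to\widehat\sE'$ comes from a unique morphism $\sE\to\sE'$.

(ii) $\sE$ is an overholonomic module on $\frS$.
\end{prop}

\begin{proof}
(i) Put $B=K\langle t^{\pm1},x_2,\dots,x_d\rangle$, and let $B^\dagger\subset B$ consist of the series converging for $r\le|t|\le1$, for some $r<1$. The global sections of $\sE^\vee\otimes\sE'$ form a finite projective $B^\dagger$-module $P$ with connection. The given morphism is a horizontal element of $P\otimes B$.

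Choose $K'$ containing $K\langle x_2,\dots,x_d\rangle$ isometrically. Expansion in $t$ embeds $B$ in $\bbE$, and $B\cap\bbE^\dagger=B^\dagger$. A finite \'etale cover of $S^\circ$ gives a product of finite unramified extensions of $\bbE$, so \ref{onevariable} applies to $P\otimes\bbE^\dagger$. Our element therefore lies in $(P\otimes B)\cap(P\otimes\bbE^\dagger)$, which equals $P$ because $P$ is projective.

(ii) Let $\nu$ be a Galois cover of $S^\circ$ trivializing $\widehat\sE$. The isotrivial isocrystal $\nu_*\cO$ underlies an $F$-isocrystal $\sE_\nu$ overconvergent along $T$ \cite[\S5]{Ts}. By \ref{isotrivial} and (i), $\sE$ is a direct summand of some $\sE_\nu^n$. Now apply \ref{overholonomic}.
\end{proof}

\section{Extension across the boundary}

No group action is involved in this section.

\subsection{Local maps to overholonomic modules}

The following is a simple case of the projections constructed in \cite{KeEt}, which go back to Abhyankar.

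\begin{lemma}\label{projection}
Let $Z$ be a reduced affine $k$-scheme of finite type and dimension $d\ge1$, and let $Z_0\subset Z$ be closed of dimension less than $d$. There is a finite morphism $g:Z\to S=\bbA^d_k$ which is \'etale over $S^\circ$ and maps $Z_0$ into $T$.
\end{lemma}

\begin{proof}
Let $(f_1,\dots,f_d)$ be a Noether normalization. Since $k$ is perfect, there are functions $u_1,\dots,u_d$ whose differentials form a basis at the generic point of every component of dimension $d$. The $u_j$ are integral over $k[f_1,\dots,f_d]$. So there is a constant $C$ such that $v(u_j)\ge C\min_iv(f_i)$ for each valuation $v$ over $k$ of a residue field of $Z$ with $\min_iv(f_i)<0$. For a power $q>\max(C,1)$ of $p$, the map $(f_j^q+u_j)_j$ is then finite by the valuative criterion. It is \'etale at those generic points.

Choose a polynomial $h\neq0$ which vanishes on the images of $Z_0$ and of the non-\'etale locus. After a polynomial change of coordinates and scaling, $h$ is monic in $x_1$. Now compose with $(x_1h^p,x_2,\dots,x_d)$, which is finite and has Jacobian determinant $h^p$.
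\end{proof}

\begin{prop}\label{embedding}
Let $\frU$ be a connected affine formal scheme, and let $Z_0\subset Z\subset U$ be closed subsets with $\dim Z_0<\dim Z=d$. There is a possibly empty divisor $D\subset U$ containing $Z_0$ such that $\dim(Z\cap D)<d$, the variety $Y=Z\setminus D$ is smooth of pure dimension $d$, and the following holds.

Let $\mathcal C$ be the class of coherent modules supported on $Z$ which outside $D$ have the form $\spe\sV$, with $\sV$ isotrivial on $Y$.

(i) For $\sM\in\mathcal C$ there are an overholonomic module $\sJ(\sM)$ with $\sJ(\sM)=\sJ(\sM)({}^\dagger D)$ and a morphism $\iota_\sM:\sM\to\sJ(\sM)$ which is injective outside $D$.

(ii) Let $\sM,\sM'\in\mathcal C$, and let $\alpha:\sM\to\sM'$ be a morphism defined outside $D$. There is a morphism $\tilde\alpha:\sJ(\sM)\to\sJ(\sM')$ on $\frU$ with $\tilde\alpha\iota_\sM=\iota_{\sM'}\alpha$ outside $D$.

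(iii) Every isotrivial isocrystal on $Y$ is a direct summand of one which arises from a module in $\mathcal C$.
\end{prop}

\begin{proof}
If $d=0$, take $D=\emptyset$ and $\sJ(\sM)=\sM$. Let $d\ge1$, and choose $g$ as in \ref{projection}. Extend $g$ to a morphism $\frU\to\frS$, and let $D$ be the inverse image of $T$. Factor this morphism through a closed immersion $\frU\to\widehat{\bbA}^c\times\frS$, and consider the projection
$$\pi:\frP=\widehat{\mathbb P}^c\times\frS\longrightarrow\frS .$$
Since $Z$ is finite over $S$, it is closed in $P$. By \ref{kashiwara} and extension by zero, coherent modules supported on $Z$ are the same on $\frU$ and on $\frP$. This identification respects $\spe$ and overholonomicity. Lift $Y\to S^\circ$ to a finite \'etale morphism $g:\frY\to\frS^\circ$, and lift the inclusion of $Y$ to a closed immersion $i:\frY\to\pi^{-1}\frS^\circ$ over $\frS^\circ$.

(i) The complex $\pi_+\sM$ is coherent. Its restriction to $\frS^\circ$ is $\pi_+i_+\sV=g_*\sV$, an isotrivial isocrystal in degree zero. By \ref{divisors}, the complex
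$$\sE=(\pi_+\sM)({}^\dagger T)$$
is concentrated in degree zero and is an overconvergent isocrystal. By \ref{overconvergence} it is overholonomic, and in particular coherent over $\sD^\dagger_\frS$. So the canonical map $\pi_+\sM\to\sE$ has an adjoint $\sM\to\pi^!\sE$. Since $\RG_Z\sM=\sM$, the adjoint factors naturally as
$$\sM\longrightarrow\RG_Z\pi^!\sE\longrightarrow\pi^!\sE .$$
We regard $\mathcal H^0\RG_Z\pi^!\sE$ as a module on $\frU$ and put
$$\sJ(\sM)=(\mathcal H^0\RG_Z\pi^!\sE)({}^\dagger D).$$
It is overholonomic by \ref{overholonomic}, and the first arrow induces $\iota_\sM$.

Over $\frS^\circ$, the complex $\RG_Z\pi^!\sE=i_+g^*\widehat\sE$ is concentrated in degree zero. The kernel of $\iota_\sM$ there is $i_+\sV_1$ for a subisocrystal $\sV_1\subset\sV$, and the composite $i_+\sV_1\to\pi^!\sE$ is zero. By adjunction the inclusion $g_*\sV_1\to g_*\sV$ is zero. Hence $\sV_1=0$.

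(ii) Let $\sE'$ be attached to $\sM'$. By \ref{overconvergence}, the morphism $\pi_+\alpha:\widehat\sE\to\widehat\sE'$ extends to $\sE\to\sE'$, and this induces $\tilde\alpha$. The required identity is the naturality of the construction over $\frS^\circ$.

(iii) Given $\sV$, choose a Galois cover $\nu$ of $S^\circ$ such that $g_*\sV$ is a direct summand of $\widehat\sE_\nu^n$, with $\sE_\nu$ as in the proof of \ref{overconvergence}. The coherent module $\mathcal H^0\RG_Z\pi^!\sE_\nu^n$ equals $\spe g^*\widehat\sE_\nu^n$ outside $D$. It remains to note that $\sV$ is a direct summand of $g^*g_*\sV$.
\end{proof}

For a coherent module $\sM$, let $\sM_{<d}$ be the subsheaf of sections whose support has dimension less than $d$.

\begin{cor}\label{torsion}
Let $\sM$ be of type $d$.

(i) $\sM_{<d}$ is coherent with support of dimension less than $d$, and $\sM/\sM_{<d}$ embeds locally into an overholonomic module.

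(ii) If $f$ is smooth of relative dimension $e$, then $f^*\sM$ is of type $d+e$ and $(f^*\sM)_{<d+e}=f^*(\sM_{<d})$.
\end{cor}

\begin{proof}
The assertions are local, and clear if $\dim\Supp\sM<d$. So we may place ourselves in the situation of \ref{embedding}, with $\sM\in\mathcal C$. The kernel $\sK$ of $\iota_\sM$ is coherent and supported on $Z\cap D$. Hence $f^*\sK\subset(f^*\sM)_{<d+e}$.

By \ref{kashiwara}, the module $f^*\sM$ is of type $d+e$, and any section of $(f^*\sM)_{<d+e}$ vanishes outside $f^{-1}D$. Its image in $f^*\sJ(\sM)$ is then zero by \ref{divisors}(a). As $f^*$ is exact, the section lies in $f^*\sK$. Thus $(f^*\sM)_{<d+e}=f^*\sK$. Taking $f$ to be the identity gives $\sK=\sM_{<d}$, and both assertions follow.
\end{proof}

\subsection{Minimal modules}

The modules defined next play the role of the intermediate extensions of \cite{AC}. We need to characterize them among all coherent modules, without knowing in advance that they are overholonomic.

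\begin{dfn}
A coherent module $\sL$ is \emph{minimal of dimension $d$} if it is holonomic of type $d$ and $\sL_{<d}=(\bbD\sL)_{<d}=0$.
\end{dfn}

By duality, the last condition says that locally $\sL$ has no nonzero coherent quotient with support of dimension less than $d$. Minimality is local. It is preserved by direct summands, by $\bbD$ and by Frobenius pull-back. By \ref{holonomic} and \ref{torsion}, a smooth pull-back of relative dimension $e$ is minimal of dimension $d+e$.

\begin{para}\label{subquotient} {\it The minimal subquotient.}
Let $\sM$ be of type $d$. By \ref{torsion} and \ref{holonomic}, the module $\overline\sM=\sM/\sM_{<d}$ is holonomic, and $\overline\sM_{<d}=0$. Its dual $\sN=\bbD\overline\sM$ is again of type $d$. Put $\sM^{\min}=\bbD(\sN/\sN_{<d})$. There is an exact sequence
\begin{equation}\label{minseq}
0\longrightarrow\sM^{\min}\longrightarrow\overline\sM\longrightarrow\bbD(\sN_{<d})\longrightarrow0 .
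\end{equation}
The module $\sM^{\min}$ is contained in $\overline\sM$ and has dual $\sN/\sN_{<d}$, so it is minimal of dimension $d$. It agrees with $\sM$ outside a closed subset of dimension less than $d$.
\end{para}

\begin{prop}\label{minimal}
Let $\sL$ and $\sL'$ be minimal of dimension $d$.

(i) $\sL$ is overholonomic.

(ii) A morphism $\sL\to\sL'$ defined outside a closed subset of dimension less than $d$ extends uniquely to $\frX$.

(iii) $\sL$ is a finite direct sum of simple coherent modules. Each of them is isomorphic to its pull-back by some power of Frobenius.

(iv) Let $\sV$ be an isotrivial isocrystal on a smooth locally closed subvariety $Y\subset X$ of pure dimension $d$. There is a minimal module of dimension $d$, supported on $\overline Y$, which is given by $\sV$ on a dense open subset of $Y$.
\end{prop}

\begin{proof}
(i) By \ref{torsion} there are locally embeddings $\sL\to\sJ_1$ and $\bbD\sL\to\sJ_2$ into overholonomic modules. The dual of the second is a surjection $\bbD\sJ_2\to\sL$. Thus $\sL$ is the image of a morphism $\bbD\sJ_2\to\sJ_1$ between overholonomic modules, and \ref{overholonomic} applies.

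(ii) Uniqueness follows from $\sL'_{<d}=0$, so existence is a local question. Apply \ref{embedding} to the union of the two supports. We take $Z_0$ so large that $\sL,\sL'\in\mathcal C$ and that the given morphism $\alpha$ is defined outside $D$. Then $\iota_\sL$ and $\iota_{\sL'}$ are injective. The image of
$$\tilde\alpha\iota_\sL:\sL\longrightarrow\sJ(\sL')/\sL'$$
is a coherent quotient of $\sL$ supported on $Z\cap D$, hence is zero. Therefore $\tilde\alpha$ restricts to the required extension.

(iii) Outside a closed subset of dimension less than $d$, write $\sL=\spe\sV$. The isocrystal $\sV$ is semisimple, and by (ii) the projectors onto its simple summands extend to $\sL$. So we may assume that $\sV$ is simple and lives on a connected variety. If $\sL_1\subset\sL$ is coherent, then $\sL_1$ or $\sL/\sL_1$ has support of dimension less than $d$, and hence vanishes. Thus $\sL$ is simple.

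Moreover, $\sV$ is a direct summand of $\nu_*\cO$ for a finite \'etale cover $\nu$. Since $\nu_*\cO$ is an $F$-isocrystal, Frobenius pull-back permutes the finitely many isomorphism classes of its simple summands. Some power therefore fixes $\sV$, and by (ii) it fixes $\sL$.

(iv) Locally, take a module as in \ref{embedding}(iii), pass to its minimal subquotient, and use (ii) to cut out the summand given by $\sV$. By (ii), the generic identifications with $\spe\sV$ give unique gluing isomorphisms between these local modules, and they satisfy the cocycle condition.
\end{proof}

\section{Finiteness and classification}

From now on we assume that $H$ has finitely many geometric orbits on $X$.

\subsection{Overholonomicity}

\begin{thm}\label{main}
Every invariant module has a finite filtration whose successive quotients are minimal. In particular it is overholonomic and of finite length as a coherent module, and each composition factor is isomorphic to its pull-back by some power of Frobenius.
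\end{thm}

\begin{proof}
Let $\sM\ne0$ be invariant. We use induction on $d=\dim\Supp\sM$. Denote again by $a,\pr$ the two maps $\frH'\times\frX\to\frX$. They are smooth of relative dimension $e=\dim H$.

By \ref{generic}, $\sM$ is of type $d$. Any isomorphism $a^*\sM\simeq\pr^*\sM$ maps $(a^*\sM)_{<d+e}$ onto $(\pr^*\sM)_{<d+e}$. By \ref{torsion}(ii), the modules $\sM_{<d}$ and $\overline\sM$ are therefore invariant. Since duality commutes with smooth pull-back, $\sN=\bbD\overline\sM$ is invariant. The same two arguments show that $\sN_{<d}$ and $\bbD(\sN_{<d})$ are invariant.

By (\ref{minseq}), the module $\sM$ has a filtration with successive quotients
$$\sM_{<d},\qquad\sM^{\min},\qquad\bbD(\sN_{<d}).$$
The middle one is minimal, and the induction hypothesis applies to the other two. This proves the first assertion. The others follow from \ref{minimal} and \ref{overholonomic}.
\end{proof}

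\subsection{Simple objects}

\begin{thm}\label{classification}
Let $k$ be algebraically closed. For each orbit $O$ fix a point $x\in O(k)$, with stabilizer group scheme $H_x$.

(i) The strongly equivariant modules which are minimal of dimension $\dim O$ and supported on $\overline O$ form a category equivalent to that of finite-dimensional $K$-representations $\rho$ of $\pi_0(H_x)$. We write $\sL(O,\rho)$ for the module attached to $\rho$.

(ii) The modules $\sL(O,\rho)$ with $\rho$ irreducible are exactly the simple strongly equivariant modules, and they are pairwise non-isomorphic.

(iii) If $H$ is connected and $\rho$ is irreducible, then $\sL(O,\rho)$ is simple as a coherent module.
\end{thm}

\begin{proof}
(i) Let $Z$ be a closed subset of pure dimension $d$ in the special fiber of a formal scheme. By a \emph{germ} on $Z$ we mean an \'etale local system of $K$-vector spaces with finite monodromy on a smooth dense open subset, up to shrinking that subset. By \ref{isotrivial} and \ref{minimal}(ii), (iv), minimal modules of dimension $d$ supported on $Z$ are equivalent to germs on $Z$. This equivalence commutes with smooth pull-back.

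Apply it to $\overline O$, $H\times\overline O$ and $H\times H\times\overline O$. The category in (i) becomes the category of germs $\mathcal V$ on $O$ with an isomorphism of germs $a^*\mathcal V\simeq\pr^*\mathcal V$ satisfying the cocycle condition.

Let $O_1\subset O$ be the largest open subset over which $\mathcal V$ extends to a local system. It is the locus over which the normalization of $O$ in the monodromy cover is \'etale, so its formation commutes with smooth base change. Thus $a^{-1}O_1=\pr^{-1}O_1$, and $O_1=O$. The isomorphism extends over $H\times O$, because this variety is normal. We have arrived at the category of $H$-equivariant \'etale local systems on $O=H/H_x$. By flat descent along $H\to O$, these are the finite-dimensional discrete $K$-vector spaces with an action of $H_x$. Such an action factors through $\pi_0(H_x)$, whether or not $H_x$ is reduced.

(ii) Let $\sM$ be simple, with support of dimension $d$. As in the proof of \ref{main}, the isomorphism $\phi$ respects $\sM_{<d}$, so $\sM_{<d}=0$. Then $\sM^{\min}$ is the smallest coherent submodule of $\sM$ whose quotient has support of dimension less than $d$. Its formation commutes with smooth pull-back, so $\phi$ respects it too. Hence $\sM=\sM^{\min}$.

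By \ref{minimal}(iii), $\sM$ is the direct sum, over the orbits $O$ of dimension $d$, of its largest submodules supported on $\overline O$. This decomposition is equivariant, so only one orbit occurs, and $\sM\simeq\sL(O,\rho)$ for some $\rho$. Coherent submodules of a minimal module are direct summands and hence minimal. By (i), $\sL(O,\rho)$ is therefore simple exactly when $\rho$ is irreducible. Its support determines $O$.

(iii) If $H$ is connected, then $H/H_x^0\to O$ is a connected Galois cover with group $\pi_0(H_x)$. The germ attached to $\rho$ is therefore irreducible, and we conclude as in \ref{minimal}(iii).
\end{proof}

\section{Examples from representation theory}

\subsection{Harish-Chandra modules}

\begin{para}
Let $\mathbb G$ be a split connected reductive group scheme over $\fro$, and let $\frg$ be the Lie algebra of its generic fiber. Let $\mathbb X$ be the flag scheme of $\mathbb G$ and $\frX$ its completion. The ring $A=H^0(\frX,\sD^\dagger_\frX)$ is the reduction at the trivial central character of the crystalline distribution algebra, a weak completion of $U(\frg)$. Global sections identify coherent modules on $\frX$ with finitely presented $A$-modules, with inverse $\sD^\dagger_\frX\otimes_A-$ \cite{NH, HSflag}. In particular, $A$ is a coherent ring.

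Let $\mathbb H\subset\mathbb G$ be a smooth closed subgroup scheme whose special fiber $H$ has finitely many geometric orbits on $X$.
\end{para}

\begin{cor}
Let $M$ be a finitely generated $(\frg,\mathbb H_K)$-module with trivial infinitesimal character. Then $\sD^\dagger_\frX\otimes_{U(\frg)}M$ is overholonomic, and $A\otimes_{U(\frg)}M$ is an $A$-module of finite length. If $k$ is algebraically closed and $H$ is connected, its composition factors are among the simple $A$-modules $H^0(\frX,\sL(O,\rho))$, with $\rho$ irreducible.
\end{cor}

\begin{proof}
The localization of $M$ on $\mathbb X_K$ is a strongly equivariant coherent algebraic $\sD$-module \cite[11.5]{HTT}. Extension of scalars from $\sD$ to $\sD^\dagger$ commutes with $\pr^*$. Indeed, by local presentations it suffices to check this for the free module of rank one. On both sides its pull-back is the quotient of the ring of operators on the product by the left ideal generated by the vector fields along the group \cite[4.3]{BeII}. The same holds for $a^*$, since $a$ differs from $\pr$ by an automorphism of $\mathbb H\times\mathbb X$.

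Thus $\sD^\dagger_\frX\otimes_{U(\frg)}M$ is strongly equivariant, and \ref{main} and \ref{classification} apply. Since $A$ is coherent, a simple coherent module corresponds to an $A$-module with no nonzero proper finitely generated submodule, that is, to a simple $A$-module.
\end{proof}

\subsection{An inseparable orbit}

Let $k$ be algebraically closed, let $\mathbb G=\mathrm{SL}_2$, and let $\mathbb H$ be the diagonal torus. It acts on $\mathbb P^1$ by $z\mapsto h^2z$. There are two fixed points and one open orbit, whose stabilizer is $\mu_2$. For odd $p$, Theorem \ref{classification} gives four simple strongly equivariant modules, as in characteristic zero.

For $p=2$ the fundamental vector field vanishes on the special fiber, so its symbol imposes no condition on characteristic varieties. Theorem \ref{main} nevertheless shows that every strongly equivariant module is overholonomic. The group scheme $\mu_2$ is now connected, and there are exactly three simple objects.

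\end{document}
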